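# A short proof of Derbez's covering criterion for aspherical 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derbez characterized the nonzero degree maps of aspherical 3-manifolds that are homotopic to coverings. They are the maps preserving the norms of the fundamental class and of a secondary class in $\ell^1$-homology. We give a short proof. Preserving the second norm forces injectivity on horizontal surfaces. This gives injectivity on each geometric piece, and then an embedding of one JSJ tree in the other.

## 1. Introduction

Throughout, $M$ and $N$ are closed connected oriented 3-manifolds. Homology has real coefficients, and $\|\cdot\|$ is the $\ell^1$-seminorm. For a compact oriented 3-manifold $X$, we write $\|X\|$ for its simplicial volume relative to the boundary.

### The secondary class

The groups $H^{\ell^1}_*$ are computed from absolutely summable singular chains. They vanish in positive degrees for spaces with amenable fundamental group [G, MM]. So if $A\subset Y$ is a finite disjoint union of circles or tori, there is a natural map
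$$H_2(Y,A)\to H_2^{\ell^1}(Y,A)\cong H_2^{\ell^1}(Y).$$
It sends $[z]$ to $[z+c]$, where $c$ is any $\ell^1$-chain in $A$ with $\partial c=-\partial z$. In particular, a compact oriented surface $F$ has a fundamental class $[F]\in H_2^{\ell^1}(F)$.

Let $M$ be aspherical and not an $\widetilde{SL}_2$-manifold. A *framing* of $M$ is a continuous orientation of the fibres in each Seifert JSJ piece $P$ with hyperbolic base orbifold. Each such $P$ contains a connected horizontal surface $F_P$, oriented by the framing and the orientation of $M$. Let $\alpha_P\in H_2^{\ell^1}(M)$ be the image of $[F_P]$, and put
$$[M]^{\mathcal T}=\sum_P\alpha_P .$$

Derbez takes $F_P$ of least degree over the base, but our proof works for any choice. He also divides by the classes of seminorm zero, which changes no norms.

**Theorem.** *Let $f\colon M\to N$ have degree $d\ne0$, where $M$ is aspherical, framed and not an $\widetilde{SL}_2$-manifold, and $N$ is irreducible. If $\pi_1M$ is virtually solvable, assume that $\pi_1N$ is infinite. Consider the equalities*
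$$\|f_*[M]\|=\|[M]\|,\tag{1}$$
$$\|f_*[M]^{\mathcal T}\|=\|[M]^{\mathcal T}\|.\tag{2}$$

*(a) If (1) and (2) hold, then $f$ is homotopic to a $|d|$-fold covering.*

*(b) If $f$ is homotopic to a covering and the framing of $M$ is induced from a framing of $N$, then (1) and (2) hold.*

This is Theorem 1.1 of [D1], with its conventions made explicit and one correction. The framing, and the rule that a cover carries the induced framing, are conventions of [D1, §2]. Section 7 shows that both are necessary.

The correction is the condition on $\pi_1N$. Every map it excludes, such as a degree one map $T^3\to S^3$, satisfies (1) and (2) trivially and is not homotopic to a covering.

### Previous work and what is new

The theorem is due to Derbez [D1]; see also the journal article [D2]. It builds on the hyperbolic case, due to Gromov and Thurston [T], on Soma's extension to the hyperbolic pieces of Haken manifolds [So2], and on Wang's virtually solvable case [W]. I know of no proof other than Derbez's. My comparisons are with the text of [D1].

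That proof puts singular simplices in normal position with respect to the tori and checks a cocycle identity case by case. It treats product pieces first and reaches the others by averaging over finite covers. It then lifts $f$ through a tower of covers and deforms it on the Seifert pieces, using fibre-preserving maps, the Seifert volume and rigidity of surface maps.

The contribution here is a proof that needs none of these steps. It has three parts.

1. A cocycle defined by one formula on triples of points computes $\|[M]^{\mathcal T}\|$ and proves (b). It is Derbez's area cocycle, rewritten using the tree projections of [B+], which go back to Gromov.
2. Equality (2) makes $f$ $\pi_1$-injective on the whole of each $F_P$. This adapts Calegari's argument for extremal surfaces [C, Lemma 2.9]. The corresponding step in [D1] treats only boundary curves.
3. A short argument with normal subgroups and trees shows that $f$ is $\pi_1$-injective.

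Like [D1], we quote the Gromov–Thurston–Soma theorem for the hyperbolic pieces. We use no result of [D1] or [D2].

## 2. Standard facts

We use geometrization, and its consequence that a homotopy equivalence of closed orientable aspherical 3-manifolds is homotopic to a homeomorphism [AFW, §2.1].

### The tree

Let $X$ be a closed oriented aspherical 3-manifold whose group $\Gamma$ is not virtually solvable. Its *geometric decomposition* cuts along the JSJ tori, except that a torus bounding a twisted $I$-bundle is replaced by the core Klein bottle. Every resulting piece is hyperbolic, or Seifert with hyperbolic base. These are JSJ pieces with collars added, so the classes $\alpha_P$ are unaffected. The decomposition and the fibrations are unique up to isotopy and lift to finite covers [AFW, Chapter 1].

The cutting surfaces lift to planes in $\widetilde X$, called *walls*. The complementary components are *chambers*. Chambers and walls are the vertices and edges of a tree $\mathsf T_X$.

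Let $\Gamma_v$ be the stabilizer of a vertex $v$. For an edge $e=vw$, put $\Gamma_e=\Gamma_v\cap\Gamma_w\cong\mathbb Z^2$. Let $Z_v\subset\Gamma_v$ be the infinite cyclic fibre subgroup if $v$ is Seifert, and put $Z_v=1$ if $v$ is hyperbolic.

* **(J1)** $\Gamma_v/Z_v$ is a lattice of isometries of $\mathbb H^2$ or $\mathbb H^3$. Its cusp points correspond to the edges $e$ at $v$, with stabilizers $\Gamma_e/Z_v$. Thus $\Gamma_v$ contains a nonabelian free group, and $\Gamma_e\cap\Gamma_{e'}=Z_v$ for distinct edges $e,e'$ at $v$.
* **(J2)** $Z_v\cap Z_w=1$ for adjacent $v,w$.
* **(J3)** If the centralizer of $z\ne1$ contains a nonabelian free group, then it lies in $\Gamma_v$ for a Seifert vertex $v$ with $z\in Z_v$. This follows from the description of centralizers in [JS, VI.1.6] or [AFW, §2.5].

In a Seifert piece with oriented fibres, a connected horizontal surface finitely covers the base orbifold. It is also the fibre of a fibration of the piece over $S^1$.

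### Simplicial volume

Let $\mathcal H(X)$ be the union of the hyperbolic pieces, shrunk slightly so that they are disjoint compact submanifolds.

* **(V1)** $\|X\|$ is the sum of the positive numbers $\|H\|$ over the hyperbolic pieces $H$. Simplicial volume is multiplicative under finite covers. It vanishes for unions of Seifert manifolds along tori [G, So1].
* **(V2)** If $A\subset X$ is a disjoint union of tori, then $H_3(X)\to H_3(X,A)$ is isometric. This is the dual form of [B+, Theorem 2].
* **(V3)** If $\hat P$ is a closed Dehn filling of $P$, then $\|\hat P\|\le\|P\|$. The inequality is strict if $P$ is hyperbolic with nonempty boundary [T, §6.5]. (For a non-hyperbolic filling, compare with the orbifold filling along large multiples of the same slopes. That orbifold is hyperbolic, has smaller volume than $P$ [NZ], and maps to $\hat P$ with degree one.)
* **(V4)** Suppose $f\colon M\to N$ has degree $d\ne0$ and $\|M\|=|d|\,\|N\|$. If $M$ and $N$ are both hyperbolic [T, Theorem 6.4] or both Haken [So2], then $f$ is homotopic to a map that restricts to a covering $\mathcal H(M)\to\mathcal H(N)$.

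## 3. Norm-preserving surfaces are injective

Let $\chi_-(F)$ be the sum of $|\chi|$ over the components of $F$ with $\chi<0$. We regard an oriented triangle as a singular chain by taking the signed average of its six orderings.

**Lemma 1.** *Let $F$ be a compact oriented surface.*

*(i) $\|[F]\|\le2\chi_-(F)$.*

*(ii) If $F$ is connected, $\chi(F)<0$, and a map $u\colon F\to X$ is not $\pi_1$-injective, then $\|u_*[F]\|<2|\chi(F)|$.*

*Proof.* (i) We may assume that $F$ is connected. If $\chi(F)\ge0$, then $\pi_1F$ is abelian and $[F]=0$. Otherwise, let $F$ have $b$ boundary circles. Triangulate it with one vertex on each of them and no others, or with a single vertex if $b=0$. This uses at most $2|\chi(F)|+b+2$ triangles.

For a loop $\gamma$ in $\partial F$, choose singular triangles $\tau_k$ in $\partial F$ with $\partial\tau_k=2\gamma^{2^k}-\gamma^{2^{k+1}}$. As in [Mi], the chain $\sum_{k\ge0}2^{-k-1}\tau_k$ has boundary $\gamma$ and norm at most $1$. Hence
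$$\|[F]\|\le2|\chi(F)|+2b+2.$$
Applied to a connected $n$-fold cover with $b'$ boundary circles, this bound gives $\|[F]\|\le 2|\chi(F)|+(2b'+2)/n$. By residual finiteness, there are regular covers with $n\to\infty$ and $b'/n\to0$.

(ii) Scott's theorem [Sc] says that every essential loop in $F$ lifts, up to homotopy, to a simple closed curve in some finite cover. So some connected $n$-fold cover $F'$ contains an essential simple closed curve $c$ that is null-homotopic in $X$. The map $F'\to X$ therefore extends over $Y=F'\cup_cD^2$.

Cut $F'$ along $c$ and cap off with two discs to get $F''$. Map $F''$ to $Y$ by sending both discs to $D^2$. The discs cancel, so $F'$ and $F''$ define the same class in $H_2(Y,\partial F')$, hence in $H_2^{\ell^1}(Y)$.

We have $\chi(F'')=\chi(F')+2$. Since $c$ is essential and $\chi(F')<0$, no component of $F''$ is a sphere and at most one is a disc. Thus $\chi_-(F'')\le n|\chi(F)|-1$. By (i),
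$$n\|u_*[F]\|\le2n|\chi(F)|-2.\qquad\square$$

## 4. The area cocycle and the proof of (b)

If $\pi_1M$ is virtually solvable, then $[M]^{\mathcal T}=0$ and $\|M\|=0$, so (b) is trivial. In this section assume that it is not.

Give the interior of each base orbifold a complete hyperbolic metric of finite area. The space of fibres of a Seifert chamber $v$ is then a hyperbolic plane $\mathbb H_v$, oriented by the same rule as the horizontal surfaces.

Define $p_v\colon\widetilde M\to\mathbb H_v\cup\partial\mathbb H_v$ as follows. On the chamber $v$ it is the projection along the fibres. Each component of the complement of $v$ is a closed half-space bounded by a wall of $v$, and $p_v$ sends it to the cusp point of that wall. Put
$$\Omega_M(x_0,x_1,x_2)=\frac1\pi\sum_{v\text{ Seifert}}\operatorname{area}(p_vx_0,\,p_vx_1,\,p_vx_2),$$
where "area" is the signed area of the geodesic triangle, whose vertices may be ideal.

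**Lemma 2.** *$\Omega_M$ defines a singular 2-cocycle on $M$ of norm at most $1$, and*
$$\|[M]^{\mathcal T}\|=\langle\Omega_M,[M]^{\mathcal T}\rangle=\sum_P2|\chi(F_P)|.$$

*Proof.* At most one term in the sum defining $\Omega_M$ is nonzero. Indeed, given $v\ne w$, choose a wall separating them. Two of the three points lie in the same closed half-space of this wall. One of $p_v,p_w$ is constant on that half-space, so its term vanishes.

Signed area is an alternating cocycle bounded by $\pi$. Hence $\Omega_M$ is an alternating cocycle bounded by $1$. It is $\pi_1M$-invariant, because deck transformations preserve the orientations of $\widetilde M$ and of the fibres. Evaluating it on the vertices of lifted simplices gives a singular cocycle on $M$.

We claim that $\langle\Omega_M,\alpha_P\rangle=2|\chi(F_P)|$. On the closure of a chamber $v$ over $P$, only the term for $v$ contributes. Give the interior of $F_P$ the metric pulled back from the base. If $F_P$ is closed, take a geodesic triangulation and apply Gauss–Bonnet.

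Otherwise, the arcs of an ideal triangulation cut $F_P$ into $2|\chi(F_P)|$ hexagons, each with three sides on $\partial F_P$. Divide each hexagon into four triangles by joining alternate vertices. The vertices of the central triangle go under $p_v$ to those of a positively oriented ideal triangle, so it contributes $1$. Each other triangle has two vertices on one wall and contributes $0$. So does every simplex of the filling chain in $\partial F_P$. This proves the claim.

Together with Lemma 1(i), the claim gives
$$\sum_P2|\chi(F_P)|=\langle\Omega_M,[M]^{\mathcal T}\rangle\le\|[M]^{\mathcal T}\|\le\sum_P2|\chi(F_P)|.\qquad\square$$

**Proof of (b).** We may assume that $f$ is a covering. Equality (1) follows from (V1). Pull back the decomposition, fibrations and base metrics from $N$. Since the framing is also pulled back, $f^*\Omega_N=\pm\Omega_M$, with the sign of $d$. Therefore
$$\|[M]^{\mathcal T}\|=|\langle\Omega_N,f_*[M]^{\mathcal T}\rangle|\le\|f_*[M]^{\mathcal T}\|\le\|[M]^{\mathcal T}\|.\qquad\square$$

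## 5. The hyperbolic pieces

We need (V4) without the Haken hypothesis and with control of orientations.

**Lemma 3.** *Suppose that $N$ is aspherical and (1) holds. After a homotopy, $f$ maps each hyperbolic piece $H$ of $M$ to a hyperbolic piece of $N$ by a covering, of degree $d_H$ say. Pieces with the same image have degrees of the same sign.*

*Proof.* We may assume $\|M\|=|d|\,\|N\|>0$. If $N$ is Haken, then so is $M$: the preimage of an incompressible surface can be made incompressible, and it is nonempty because $d\ne0$. So (V4) applies.

Otherwise $N$ is hyperbolic. Suppose that $M$ has JSJ tori. Abelian subgroups of $\pi_1N$ are trivial or infinite cyclic, so the restriction of $f$ to each torus extends over a solid torus. Filling the JSJ pieces $P$ with these solid tori gives maps $\hat P\to N$. Their degrees sum to $d$, since each solid torus occurs twice with opposite orientations. By (V3),
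$$|d|\,\|N\|\le\sum\|\hat P\|<\|M\|,$$
a contradiction. So $M$ is hyperbolic, and again (V4) applies.

For the signs, write $[M]$ as the sum of the relative classes of the hyperbolic pieces and of their complement. The last class has norm zero by (V1). Computing in $H_3(N,\partial\mathcal H(N))$ and using (V2), we get
$$\|M\|=\|f_*[M]\|\le\sum_{H'}\Big|\sum_{f(H)=H'}d_H\Big|\,\|H'\|\le\sum_H|d_H|\,\|f(H)\|=\|M\|.$$
So there is no cancellation in any inner sum. $\square$

## 6. Proof of (a)

Let $G=\pi_1M$, let $\phi\colon G\to\pi_1N$ be induced by $f$, and let $K=\ker\phi$. The image of $\phi$ has finite index because $d\ne0$.

It suffices to show that $N$ is aspherical and $K=1$. Then $f$ lifts to a homotopy equivalence onto a finite cover of $N$, and this lift is homotopic to a homeomorphism. Since $N$ is irreducible, it is aspherical as soon as $\pi_1N$ is infinite.

Suppose first that $G$ is virtually solvable. Then $G$ and $\phi(G)$ are virtually solvable groups of closed aspherical 3-manifolds, so both are virtually polycyclic of Hirsch length $3$. Hence $K$ is finite, and it is trivial because $G$ is torsion-free.

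From now on, $G$ is not virtually solvable. By Lemma 2, equality (2) and Lemma 1(i),
$$\sum_P2|\chi(F_P)|=\|f_*[M]^{\mathcal T}\|\le\sum_P\|f_*\alpha_P\|\le\sum_P2|\chi(F_P)|.$$
So $\|f_*\alpha_P\|=2|\chi(F_P)|$ for every $P$. By Lemma 1(ii), **$\phi$ is injective on each $\pi_1F_P$.**

If $M$ has a Seifert piece, this shows that $\pi_1N$ is infinite. If it has none, then $\|N\|>0$ by (1), with the same conclusion. Thus $N$ is aspherical, and we homotope $f$ as in Lemma 3.

**Step 1. $K\cap G_v\subset Z_v$ for every vertex $v$ of $\mathsf T_M$.**

For hyperbolic $v$, this follows from Lemma 3. Let $v$ lie over a Seifert piece $P$. The subgroups $K\cap G_v$ and $\pi_1F_P$ are normal in $G_v$ and meet trivially, so they commute. The image of $\pi_1F_P$ in $G_v/Z_v$ is a lattice, which has trivial centralizer in $\operatorname{Isom}(\mathbb H^2)$. Hence $K\cap G_v\subset Z_v$.

**Step 2. $\phi$ is injective on every $G_v$.**

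If $v$ has a neighbour $w$, then $Z_v\subset G_w$. Applying Step 1 at $v$ and then at $w$ gives $K\cap G_v\subset Z_v\cap Z_w=1$.

If $v$ has no neighbour, the only case left by Step 1 is that $M=P$ is Seifert. Then $K$ embeds in $G/\pi_1F_P\cong\mathbb Z$. If $K\ne1$, the surface group $\phi(\pi_1F_P)$ has finite index in $\phi(G)$, hence in $\pi_1N$. This is impossible, since finite-index subgroups of $\pi_1N$ have nonzero $H_3$.

**Step 3. $\phi(G_v)$ fixes a unique vertex $\bar v$ of $\mathsf T_N$. It has the same type as $v$, and $\phi(Z_v)\subset Z_{\bar v}$.**

By Step 2, $\phi(G_v)$ contains a nonabelian free group, so $\mathsf T_N$ is defined. For hyperbolic $v$, Lemma 3 provides $\bar v$. For Seifert $v$, the subgroup $Z_v$ is central in $G_v$ because the fibres are oriented, and we apply (J3) to a generator of $\phi(Z_v)$.

The fixed vertex is unique because edge groups are abelian. Uniqueness gives $\overline{gv}=\phi(g)\bar v$ for all $g\in G$.

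**Step 4. If $e=vw$ is an edge, then $\bar v\ne\bar w$.**

Suppose $\bar v=\bar w$. Then $v$ and $w$ have the same type. If both are Seifert, $\phi$ maps the subgroup $Z_vZ_w\cong\mathbb Z^2$ of $G_e$ into the cyclic group $Z_{\bar v}$. This contradicts Step 2.

If both are hyperbolic, the lift $\tilde f$ maps the lifted pieces in $v$ and $w$ homeomorphically onto the lifted piece in $\bar v$. By Lemma 3, both maps preserve orientation or both reverse it. The two boundary planes $\Pi_v,\Pi_w$ facing $e$ go to boundary planes invariant under $\phi(G_e)\cong\mathbb Z^2$. By (J1), there is only one such plane.

So the tori $\Pi_v/G_e$ and $\Pi_w/G_e$, with their boundary orientations, map to the same nonzero class in $H_2(\widetilde N/\phi(G_e))$. But their classes sum to zero in $H_2(\widetilde M/G_e)$, since together they bound the region between them. This is a contradiction.

**Step 5. The map $v\mapsto\bar v$ is injective, and $K=1$.**

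Let $e=vu$ and $e'=vw$ be distinct edges. By Step 4, the segments $[\bar v,\bar u]$ and $[\bar v,\bar w]$ are nontrivial. They are fixed pointwise by $\phi(G_e)$ and $\phi(G_{e'})$ respectively.

If the segments began with the same edge, these two groups would lie in one copy of $\mathbb Z^2$ and would meet in rank two. By Step 2, so would $G_e$ and $G_{e'}$, contradicting (J1).

Thus a nontrivial path without backtracking in $\mathsf T_M$ gives a nontrivial path without backtracking in $\mathsf T_N$. Hence $v\mapsto\bar v$ is injective.

Finally, let $k\in K$ and take any vertex $v$. Then $\overline{kv}=\bar v$, so $kv=v$. By Step 2, $k=1$. This completes the proof of the Theorem. $\square$

## 7. Why the framing conventions are necessary

This section is not used above.

**For a covering, (2) holds only if the framing is induced.** Identify $\widetilde M$ with $\widetilde N$. If the framing is not induced, some $g\in\pi_1N$ takes a Seifert chamber $w$ to a chamber $v$ and reverses the fibre orientations. Let $Q$ and $P$ be the pieces of $M$ under $w$ and $v$.

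The circle action on $P$ gives a finite covering $F_P\times S^1\to P$. Using $g$, lift $f|F_Q$, on some $n$-fold cover $F'$ of $F_Q$, to $F_P\times S^1$. The lift has negative degree $-m$ over $F_P$.

By the Künneth formula, the relative class of $F'$ plus $m$ times that of $F_P$ is a combination of tori and annuli. Their $\ell^1$-classes vanish, so
$$n\,f_*\alpha_Q=-m\,f_*\alpha_P.$$
If $P=Q$, then $f_*\alpha_P=0$. Otherwise $\|f_*(\alpha_P+\alpha_Q)\|\le\max(\|\alpha_P\|,\|\alpha_Q\|)$. In both cases (2) fails, by Lemma 2.

So, under the hypotheses of the Theorem, *(1) and (2) hold if and only if $f$ is homotopic to a covering that induces the given framing of $M$.*

**A framing must exist.** A framing exists exactly when the hyperbolic base orbifolds are orientable. Let $B$ be a closed non-orientable hyperbolic surface, and let $N$ be the double of the orientable $I$-bundle over $B$. Pull back the circle bundle $N\to B$ by the pinch map $B\#T^2\to B$. This gives a degree one map $M\to N$ of $\mathbb H^2\times\mathbb R$-manifolds that is not $\pi_1$-injective.

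Here $\|M\|=0$ and $H_2(M)$ is spanned by vertical tori. So every oriented closed surface in $M$ has zero $\ell^1$-class, and the two norms cannot detect the failure.
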